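\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\1{{\mathbf 1}}
\def\ee{{\mathbf e}}
\def\cB{{\mathcal B}}
\def\vol{\mathrm{Vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\subjclass[2020]{Primary 52B20; Secondary 05A15, 05B15}

\begin{document}
\title{Periods of magic counting functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Beck, Cohen, Cuomo and Gribelyuk that for $n\ge5$ the numbers of magic, symmetric magic and pandiagonal magic squares of order $n$ are not polynomials in the line sum. We then show that the period of the quasi-polynomial counting magic squares is at least $n^{cn}$ for a constant $c>0$. We also prove their corresponding conjecture on semi-magic hypercubes in every dimension $d\ge3$ for all orders $n\ge15$. The proofs reduce the absence of period collapse to extremal problems on labelings of lines.
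\end{abstract}

\maketitle

\section{Introduction}

The number of lattice points in the $t$th dilation of a rational polytope is a quasi-polynomial in $t$. Its period divides the least common multiple of the denominators of the vertices, but it can be smaller, and it can equal $1$ for a polytope that is not integral \cite{MW}. Hence a lower bound for the period does not follow from a list of vertices. One has to show that the periodic contributions of different faces do not cancel.

We study this problem for magic arrays, using the definitions of \cite{BCCG}. All entries are nonnegative integers, not necessarily distinct. An $n\times n$ matrix is {\it semi-magic} with line sum $t$ if all its rows and columns have sum $t$. It is {\it magic} if its two diagonals have sum $t$ as well, and {\it pandiagonal} if it is semi-magic and the $n$ broken diagonals parallel to the main diagonal have sum $t$. Let $M_n(t)$, $S_n(t)$ and $P_n(t)$ count the magic, symmetric magic and pandiagonal squares, respectively. Let $H_n^d(t)$ count the $d$-dimensional $n\times\dots\times n$ arrays in which every axis-parallel line has sum $t$.

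The number $H_n^2(t)$ of semi-magic squares is a polynomial, because the Birkhoff polytope is integral. In 2003, Beck, Cohen, Cuomo and Gribelyuk \cite[Conjectures 1 and 2]{BCCG} conjectured that $M_n$, $S_n$ and $P_n$ are not polynomials for $n\ge5$, and that $H_n^d$ is not a polynomial for $n,d\ge3$. They also suggested that the periods increase with $n$. Ahmed, De Loera and Hemmecke \cite{ADH} proved that the polytope of magic squares is not integral for $n>2$, and that $M_5$ is not a polynomial. The generating function of $M_n$ has since been computed for $n=6$ by Xin \cite{Xin} and for $n=7,8$ by Qiu, Xin and Zhang \cite{QXZ}. B\'ona \cite{Bona} showed that $H_3^3$ is not a polynomial. For even $n$, the functions $S_n$ and $P_n$ are excluded by a simple parity obstruction. Apart from this, we know of no earlier proof covering infinitely many $n$ in any of the four families.

Our first theorem is Conjecture 1 of \cite{BCCG}.

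\begin{thm}\label{thm:conj}
For every $n\ge5$, none of $M_n$, $S_n$ and $P_n$ is a polynomial.
\end{thm}

Together with the formulas for $n\le4$ in \cite{BCCG}, this shows that $M_n$ has period greater than $1$ for all $n>1$. For larger $n$ we can locate the highest nonconstant coefficient.

\begin{thm}\label{thm:first}
Let $f$, $D$ and $w$ be as in one of the following cases:
\begin{itemize}
\item[(i)] $f=M_n$ with $n\ge9$, $D=n^2-2n-1$ and $w=3n-6$;
\item[(ii)] $f=P_n$ with $n\ge11$ odd, $D=n^2-3n+2$ and $w=3n-6$;
\item[(iii)] $f=H_n^d$ with $n\ge15$ and $d\ge3$, $D=(n-1)^d$ and $w=7n-14$.
\end{itemize}
Then there are a polynomial $f_0$ of degree $D$ and a constant $C>0$ such that
\[ f(t)=f_0(t)+C(-1)^t\,t^{D-w}+O(t^{D-w-1}). \]
\end{thm}

Part (iii) proves Conjecture 2 of \cite{BCCG} for $n\ge15$. We do not settle that conjecture for $3\le n\le14$. Our last theorem shows that the period of $M_n$ grows faster than exponentially.

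\begin{thm}\label{thm:period}
Let $k$ be an integer with $10\le k\le n/100$. The period $\pi_n$ of $M_n$ is divisible by $k^2-3$ if $n$ is even, and by $k^2+k-1$ if $n$ is odd. Hence
\[ \log\pi_n\ge\left(\tfrac1{100}-o(1)\right)n\log n. \]
\end{thm}

The polytopes involved are far from simple. We pass to simple ones by perturbing the line sums, in the form given by Liu \cite{Liu}, and obtain a sum over characters that is a special case of the formula of Brion and Vergne \cite{BV}. We remark that Jia \cite{Jia} used the related theory of discrete truncated powers to study the periodic part of the number of symmetric semi-magic squares. What is new here is the determination of the characters that contribute to the highest periodic terms.

Section \ref{sec:background} fixes notation and states the results we quote. Section \ref{sec:criterion} gives a criterion that rules out cancellation. We apply it to magic squares in Sections \ref{sec:magic} and \ref{sec:period}, to symmetric and pandiagonal squares in Section \ref{sec:pan}, and to hypercubes in Section \ref{sec:cubes}.

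\section{Background}\label{sec:background}

Let $A$ be a nonnegative integer matrix without zero columns. We call its row indices {\it lines} and its column indices {\it cells}, and write $E$ for the set of cells and $A_c$ for the column of $c\in E$. Let
\[ Q=\{x\in\R^E \mid x\ge0,\ Ax=\1\},\qquad f(t)=\#(tQ\cap\Z^E). \]
We assume that $Q$ contains a point with all coordinates positive, so that $Q$ has dimension $D=|E|-\operatorname{rank}A$. Our four families have this form, and their dimensions are computed in \cite{BCCG}.

Put $\ee(\tau)=\exp(2\pi i\tau)$. There are unique polynomials $f_\tau$, all but finitely many zero, such that
\[ f(t)=\sum_{\tau\in\mathbb Q/\Z}\ee(t\tau)f_\tau(t). \]
The {\it period} of $f$ is the least common multiple of the orders of those $\tau$ with $f_\tau\ne0$.

\subsection{Cones and volumes}
Brion's theorem \cite{Brion} says that the lattice point generating function of a rational polytope is the sum of those of its tangent cones at the vertices, as rational functions. In this identity one may work modulo polyhedra containing a straight line. We combine it with the following result.

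\begin{thm}[Theorem 3.1 in \cite{Liu}]\label{thm:liu}
Consider nonempty polyhedra $R_\epsilon$, $0\le\epsilon<\epsilon_0$, given by inequalities whose left sides are fixed and whose right sides are continuous in $\epsilon$. Assume that for $\epsilon>0$ the vertices $v_j(\epsilon)$ of $R_\epsilon$ have feasible cones $K_j$ independent of $\epsilon$. Then each $v_j(\epsilon)$ tends to a vertex of $R_0$. Modulo polyhedra containing a straight line, the indicator function of the feasible cone of $R_0$ at a vertex $v$ is the sum of those of the $K_j$ with $v_j(\epsilon)\to v$.
\end{thm}

We also use Lawrence's formula \cite{Law}. If $F$ is a simple $r$-dimensional polytope with edge directions $g_{v,1},\dots,g_{v,r}$ at the vertex $v$, then for generic $\xi$,
\begin{equation}\label{equ:law}
\vol(F)=\frac1{r!}\sum_v\frac{|\det(g_{v,1},\dots,g_{v,r})|\,\langle\xi,v\rangle^r}{\prod_i(-\langle\xi,g_{v,i}\rangle)}.
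\end{equation}
Volumes and determinants are taken relative to the lattice parallel to $F$.

\subsection{Balanced matrices}
An {\it odd cycle} of a $0/1$ matrix is a cyclic sequence of distinct lines $\ell_1,\dots,\ell_r$ and distinct cells $c_1,\dots,c_r$, with $r\ge3$ odd, such that $c_i$ lies on $\ell_i$ and $\ell_{i+1}$ and on no other $\ell_j$. We call the $c_i$ its {\it corners}.

\begin{thm}[\cite{Berge,FHO}]\label{thm:berge}
If a $0/1$ matrix $A'$ has no odd cycle and $A'x=\1$ has a nonnegative solution, then it has a $0/1$ solution.
\end{thm}

\section{A criterion for non-cancellation}\label{sec:criterion}

\begin{defn}
A {\it labeling} $\lambda$ assigns an element of $\R/\Z$ to each line. Its {\it total} $\tau(\lambda)$ is the sum of the labels, and its {\it value} at a cell $c$ is $\lambda(c)=\langle\lambda,A_c\rangle$. We identify labelings with the same values and the same total. The {\it null set} $Z(\lambda)$ is the set of cells of value zero, and the {\it weight} $w(\lambda)$ is the number of other cells. We put
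\[ \theta(\lambda)=\prod_{c\notin Z(\lambda)}\frac1{1-\ee(-\lambda(c))}. \]
We say that $\lambda$ is {\it admissible} if the columns indexed by $Z(\lambda)$ span the column space of $A$ and some point of $Q$ has support contained in $Z(\lambda)$. It is {\it full} if, in addition, some point of $Q$ has support equal to $Z(\lambda)$.
\end{defn}

We also use labels in $\R$, and then speak of a {\it real labeling}. A set of cells spans exactly when every real labeling whose values vanish on it has all values zero. If $Ax=\1$ has an integer solution $x$, then $\tau(\lambda)=\sum_cx_c\lambda(c)$, so the values determine the total.

\begin{thm}\label{thm:formula}
There are finitely many admissible labelings, and each has finite order. We have $f_\tau=\sum p_\lambda$, summed over the admissible $\lambda$ of total $\tau$, where $p_\lambda$ is a polynomial of degree at most $D-w(\lambda)$. The coefficient of $t^{D-w(\lambda)}$ in $p_\lambda$ is $V_\lambda\theta(\lambda)$ with $V_\lambda\ge0$, and $V_\lambda>0$ if $\lambda$ is full.
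\end{thm}

This can be read off from \cite{BV}. We give an example and then include a proof, since we need the statement about $V_\lambda$ on degenerate faces.

\begin{ex}
For the single equation $x_1+2x_2=t$, the label $1/2$ gives a full labeling of weight $1$ with $\theta=1/2$. It accounts for the last term of $f(t)=t/2+3/4+(-1)^t/4$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $\Lambda$ be the lattice generated by $\1$ and the columns of $A$, and let $\Lambda_X$ be generated by the columns in $X\subseteq E$. Labelings are the characters of $\Lambda$. An admissible one vanishes on one of the finitely many $\Lambda_X$ of finite index, which proves the first assertion.

Choose $y$ in the column space, lying in no proper subspace spanned by columns, and let $Q_\epsilon=\{x\ge0\mid Ax=\1+\epsilon y\}$. For small $\epsilon>0$, the supports of the vertices of $Q_\epsilon$ are bases of the column space, and they form a set $\cB$ independent of $\epsilon$. For $B\in\cB$ let $v_B$ be the solution of $Ax=\1$ supported in $B$. For $c\notin B$ let $g_{B,c}\in\ker A$ be supported in $B\cup\{c\}$, with coordinate $1$ at $c$. These vectors generate the feasible cone $K_B$ at the corresponding vertex. By Theorem \ref{thm:liu}, applied to translates of the $Q_\epsilon$ in $\ker A$, and Brion's theorem, the generating function of $tQ$ is the sum of those of the cones $tv_B+K_B$.

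The point $tv_B+\sum_{c\notin B}x_cg_{B,c}$ is integral exactly when the $x_c$ are integers and $t\1-\sum x_cA_c\in\Lambda_B$. Detecting the last condition by characters, we get for generic $\xi$
\[
\sum_{x\in tQ\cap\Z^E}e^{s\langle\xi,x\rangle}
=\sum_{B\in\cB}\ \sum_{\lambda:\,B\subseteq Z(\lambda)}
\frac{\ee(t\tau(\lambda))\,e^{st\langle\xi,v_B\rangle}}
{[\Lambda:\Lambda_B]\prod_{c\notin B}\bigl(1-\ee(-\lambda(c))e^{s\langle\xi,g_{B,c}\rangle}\bigr)}.
\]
Only admissible labelings occur, because $v_B\in Q$. Fix an admissible $\lambda$, write $Z=Z(\lambda)$ and $r=D-w(\lambda)$, and let $\ee(t\tau(\lambda))p_\lambda(t)$ be the constant term in $s$ of the sum of its terms. Each term has a pole of order $r$ at $s=0$. So $\deg p_\lambda\le r$, and the coefficient of $t^r$ is $\theta(\lambda)$ times
\[
V_\lambda=\sum_{B\in\cB,\ B\subseteq Z}\frac{\langle\xi,v_B\rangle^r}{r!\,[\Lambda:\Lambda_B]\prod_{c\in Z\setminus B}(-\langle\xi,g_{B,c}\rangle)}.
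\]
The points of $Q_\epsilon$ supported in $Z$ form a face $F_\epsilon$, which is empty or simple of dimension $r$. The determinant in \eqref{equ:law} at its vertex $B$ is $1/[\Lambda_Z:\Lambda_B]$. Hence
\[ V_\lambda=\lim_{\epsilon\to0^+}\vol(F_\epsilon)/[\Lambda:\Lambda_Z]\ge0. \]
If $\lambda$ is full, then $F_\epsilon$ contains an $r$-dimensional ball of fixed radius for small $\epsilon$, and so $V_\lambda>0$.
\end{proof}

\begin{cor}\label{cor:crit}
Consider the admissible labelings of total $\tau$ that have the least weight $w$. If one of them is full, and their numbers $\theta(\lambda)$ are all equal or all have positive real part, then $f_\tau$ is nonzero of degree $D-w$. If all their values lie in $\{0,1/2\}$, then $\theta(\lambda)=2^{-w}$ and the leading coefficient is positive.
\end{cor}

\begin{lem}\label{lem:odd}
Suppose $A$ is a $0/1$ matrix and $\lambda$ is admissible with $\tau(\lambda)\ne0$. Then there is an odd cycle whose lines have nonzero labels and whose corners lie in $Z(\lambda)$. If no other line has a nonzero label, then all labels on the cycle are $1/2$.
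\end{lem}

\begin{proof}
Restrict $A$ to the lines with nonzero label and the cells in $Z(\lambda)$. If there is no odd cycle, Theorem \ref{thm:berge} gives an integer solution $x$, and $\tau(\lambda)=\sum x_c\lambda(c)=0$. In the last assertion, consecutive labels on an odd cycle are opposite.
\end{proof}

We call the labeling with label $1/2$ on an odd cycle of length $3$ or $7$, and $0$ elsewhere, a {\it triangle} or a {\it heptagon}. For magic and pandiagonal squares, each line has $n$ cells and two lines share at most one cell, so a triangle has weight $3n-6$.

\section{Magic squares}\label{sec:magic}

Let $n\ge6$, let $\varepsilon\in\{0,1\}$ be the residue of $n$ modulo $2$, and put $i'=n+1-i$. We denote the label of row $i$ by $a_i$, that of column $j$ by $-b_j$, and those of the main diagonal and the antidiagonal by $u$ and $v$. A {\it diagonal cell} is a cell on either diagonal. Adding one constant to all $a_i$ and $b_j$ does not change the labeling.

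\begin{defn}
The rows with $a_i=\gamma$ and the columns with $b_j=\gamma$, if there are any, form the {\it class} with label $\gamma$. Its {\it size} is its number of lines. We fix a class of largest size, call it the {\it main class}, and normalize its label to $0$. The other classes, and their lines, are {\it outer}. A cell is {\it mixed} if its row and column are in different classes.
\end{defn}

Let $K$ be the number of outer lines, $N$ the number of mixed cells, and $s$ the number of nonzero elements among $u,v$. Let $\Delta$ be the set of cells at which the diagonals contribute a nonzero amount to the value. Thus $|\Delta|=n$ if $s=1$, and $2n-2\varepsilon\le|\Delta|\le2n-\varepsilon$ if $s=2$.

A class of size $r$ contains at most $r^2/4$ unmixed cells. The sizes add up to $2n$ and are at most $2n-K$. Hence
\begin{equation}\label{equ:N}
N\ge Kn-K^2/2\ \text{ if }K\le n,\qquad N\ge n^2/2\ \text{ if }K\ge n.
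\end{equation}
A cell that is mixed or in $\Delta$, but not both, has nonzero value. At most $sK$ cells are both. Therefore
\begin{equation}\label{equ:w}
w(\lambda)\ge N-|\Delta|,\qquad w(\lambda)\ge N+|\Delta|-2sK.
\end{equation}

\begin{lem}\label{lem:bounds}
Let $\lambda$ be admissible with nonzero total, and not a triangle. Then one of the following holds:
\begin{itemize}
\item[(i)] $s=1$ and $w(\lambda)\ge4n-25/2$;
\item[(ii)] $s=2$, $2\le K<n$ and $w(\lambda)\ge\varphi(K):=(n-4)K-K^2/2+2n-2\varepsilon$;
\item[(iii)] $s=2$, $K\ge n$ and $w(\lambda)\ge n^2/2-2n$.
\end{itemize}
\end{lem}

\begin{proof}
Rows and columns alone form no odd cycle, so Lemma \ref{lem:odd} gives $s\ge1$ and $K+s\ge4$. Now combine \eqref{equ:N} and \eqref{equ:w}. In case (i), use the second bound of \eqref{equ:w} for $K=3,4$ and the first for $K\ge5$.
\end{proof}

\begin{lem}\label{lem:triangle}
For $n\ge8$, the triangle formed by row $1$, column $2$ and the main diagonal is full.
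\end{lem}

\begin{proof}
Let $Z$ be its null set, and let $F$ be the convex set of doubly stochastic matrices of trace $1$ supported in $Z$. With $r=n-2$, a point of $F$ with support $Z$ is given by $x_{11}=x_{12}=x_{22}=1/2$, $x_{21}=1/4$, and
\[ x_{2i}=x_{i1}=\frac1{4r},\qquad x_{ij}=\frac{1-1/(4r)}{r-1}\qquad(i,j\ge3,\ i\ne j). \]
Also, $F$ contains the direct sum of the $2\times2$ matrix with entries $1/2$ and any derangement of $\{3,\dots,n\}$. The derangement can avoid the antidiagonal, by Hall's theorem, and it can meet it twice, by exchanging $3$ and $n-2$. So a convex combination of these points has support $Z$ and antidiagonal sum $1$.

Suppose a real labeling vanishes on $Z$. Since the antidiagonal sum is not constant on $F$, we have $v=0$. The cells off the three lines show that all rows but the first and all columns but the second lie in one class, whose label we may take to be $0$. The three corners then force the remaining labels to vanish. Hence $Z$ spans.
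\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}/(i)]
For $n\ge9$, each of $4n-25/2$, $\varphi(2)$, $\varphi(n-1)$ and $n^2/2-2n$ exceeds $3n-6$. Since $\varphi$ is concave, every admissible labeling with nonzero total and weight at most $3n-6$ is a triangle. Apply Theorem \ref{thm:formula}, Lemma \ref{lem:triangle} and Corollary \ref{cor:crit}.
\end{proof}

\subsection*{Orders six, seven and eight}
We treat these orders directly, so that no machine computation is needed for them.

\begin{lem}\label{lem:two}
An admissible labeling of total $1/2$ with at most two classes has all its labels in $\{0,1/2\}$.
\end{lem}

\begin{proof}
Let the class labels be $0$ and $\gamma$, with $\gamma=0$ if there is one class, and let $x\in Q$ be supported in $Z(\lambda)$. If $n$ is odd and the central entry of $x$ is $1$, then any permutation matrix in the support of $x$ is magic, so the total is $0$. Hence each diagonal has a noncentral cell in $Z(\lambda)$, and $u,v\in\{0,\pm\gamma\}$.

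Suppose $2\gamma\ne0$. Write $\lambda=\mu\gamma$, where the integer labeling $\mu$ is $0$ or $1$ on rows, $0$ or $-1$ on columns, and $0$ or $\pm1$ on the diagonals. At a noncentral cell $|\mu(c)|\le2$, so $\mu$ vanishes on the noncentral cells of $Z(\lambda)$. The total of $\mu$ is $\sum x_c\mu(c)$ and is nonzero. So the center lies in $Z(\lambda)$ and has $\mu(c)=\pm3$. Then $3\gamma=0$, and the total of $\lambda$ cannot be $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj} for $M_n$]
The case $n=5$ is in \cite[Section 2.3]{ADH}, and $n\ge9$ has been done. For $n=6,7,8$ put $w_0=10,13,18$, respectively. We claim that every admissible labeling of total $1/2$ has weight at least $w_0$, and has labels in $\{0,1/2\}$ if equality holds.

This is true for triangles. By Lemma \ref{lem:bounds}, we may assume that $s=2$ and that $K\ge5,6,8$, respectively. If there are at most two classes, then $K\le n$, and $K$ is odd by Lemma \ref{lem:two}. So either $n=6$, $K=5$ and $w(\lambda)\ge\varphi(5)>9$, or $n=K=7$, $|\Delta|=12$ and $w(\lambda)\ge25-12$.

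Suppose there are at least three classes. For $n=8$ we have $N\ge64-(8^2+7^2+1)/4$, so $w(\lambda)\ge36-16$. For $n=7$ we have $N\ge49-(8^2+5^2+1)/4$, so $w(\lambda)\ge27-13$. For $n=6$ and $K=5$ we have $N\ge36-(7^2+4^2+1)/4$, so $w(\lambda)\ge20+12-20$.

Finally, suppose $n=6$, $K\ge6$ and $w(\lambda)\le10$. Then $N\le22$. This forces the class sizes to be $(6,5,1)$ or $(6,4,2)$, and the second class to contain both a row and a column. Also $N\ge21$, so at most one diagonal cell has nonzero value. Thus one diagonal, say the main one, lies in $Z(\lambda)$. Its six cells are mixed, so each meets exactly one of the six lines of the main class. Hence outer rows have $a_i=-u$ and outer columns have $b_j=u$. The second class gives $u=-u$, so there is only one outer class. This contradiction proves the claim.

It remains to find a full labeling of weight $w_0$. For $n=8$ use Lemma \ref{lem:triangle}. Otherwise put the label $1/2$ on both diagonals, and also on rows $1,2,6$ and columns $3,4$ if $n=6$, or on rows $1,2,6,7$ and columns $3,4,5$ if $n=7$. The null sets are the supports of the following magic squares with line sum $16$:
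\[
\begin{pmatrix}3&0&5&5&0&3\\0&6&2&2&6&0\\1&5&2&2&5&1\\1&5&2&2&5&1\\8&0&0&0&0&8\\3&0&5&5&0&3\end{pmatrix},\qquad
\begin{pmatrix}3&0&3&4&3&0&3\\0&3&3&4&3&3&0\\3&3&2&0&2&3&3\\4&4&0&0&0&4&4\\3&3&2&0&2&3&3\\0&3&3&4&3&3&0\\3&0&3&4&3&0&3\end{pmatrix}.
\]
A real labeling vanishing on one of them has $a_i$ and $b_j$ constant on each of the two classes. If $\gamma$ is the difference of the constants, the diagonal cells give $u=v=\gamma=-\gamma$. So the null set spans, and Corollary \ref{cor:crit} applies.
\end{proof}

\section{Large divisors of the period}\label{sec:period}

We keep the notation of Section \ref{sec:magic}. Fix $10\le k\le n/100$ and put
\[
(m,K_0)=\begin{cases}(k^2-3,\ 4k-6),&\text{if $n$ is even;}\\(k^2+k-1,\ 4k-4),&\text{if $n$ is odd.}\end{cases}
\]
Throughout this section $\tau=1/m$, and $\lambda$ is an admissible labeling of total $\tau$. We show that the lightest such labelings all have the same multiset of values.

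\subsection{The class graph}

\begin{defn}
The {\it class graph} $\Gamma$ has the classes as vertices. Each diagonal cell in $Z(\lambda)$ gives an arc from the class of its row to the class of its column. The {\it type} of the arc is $(1,1)$ for the central cell, $(1,0)$ for another cell of the main diagonal (a {\it $u$-arc}), and $(0,1)$ for another cell of the antidiagonal (a {\it $v$-arc}). The {\it surplus} of a class is its number of rows minus its number of columns.
\end{defn}

Along an arc of type $(\alpha,\beta)$ the class label increases by $\alpha u+\beta v$. Transposing the square reverses all arcs, and reversing the order of the columns exchanges $u$ and $v$. Both operations preserve admissibility, the total and the multiset of values.

A point of $Q$ supported in $Z(\lambda)$ restricts to a nonnegative flow $x$ on $\Gamma$ satisfying
\begin{equation}\label{equ:flow}
\text{outflow}-\text{inflow}=\text{surplus at each class},\qquad\sum_cx_c\operatorname{type}(c)=(1,1).
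\end{equation}
If $x$ is a solution and $rx$ is integral for an integer $r$, then $r\tau=\sum rx_c\lambda(c)=0$, so $m$ divides $r$.

A linear relation among the left sides of \eqref{equ:flow} is a real labeling vanishing on $Z(\lambda)$. Since $Z(\lambda)$ spans and $A$ has rank $2n+1$, the only relation is the sum of the class equations. Fix a basic feasible solution $x$, with basis $\Theta$. Then $\Theta$ is a connected spanning subgraph of $\Gamma$ with $\nu$ arcs and $\nu-1$ vertices, and the type map is injective on its two-dimensional cycle space.

Incidence matrices are totally unimodular, and two different types have determinant $\pm1$. Expanding the determinant of the basis along the two type rows, we see that $m$ is at most the number of pairs of arcs of different types whose removal from $\Theta$ leaves a tree. Hence
\begin{equation}\label{equ:crude}
m\le\lfloor(\nu+\varepsilon)^2/4\rfloor-\varepsilon.
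\end{equation}
The support of $x$ meets at least five classes. Otherwise it has at most five arcs, and the same expansion of a maximal minor gives $m\le10$.

Decompose $x$ into cycles and paths from classes of positive surplus to classes of negative surplus. Since $\sum x_c\le2$, the positive surpluses add up to at most $2$. If they add up to $2$, all paths are single arcs, there are no cycles, and the support meets at most four classes. So the sum is at most $1$. In particular, {\it at most two classes have size $1$}.

\begin{lem}\label{lem:structure}
Suppose $K\le K_0$. Then $K=K_0$, and up to the two symmetries above, the following holds.
\begin{itemize}
\item[(i)] If $n$ is odd, then $(1-k)u=\tau$, $v=-ku$ and $mu=0$. Up to a common shift, the class labels are $ju$ for
\[ j\in\{0,1,\dots,k-1\}\cup\{-k,-2k,\dots,-(k-1)k\}. \]
Each outer class has one row and one column.
\item[(ii)] If $n$ is even, then $v=\tau$ and $u=k\tau$. The class labels are $j\tau$ for
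\[ j\in\{1-k,\dots,0,1\}\cup\{k,2k,\dots,(k-2)k\}, \]
with $j=0$ for the main class. The class $j=1-k$ is a single row, the class $j=1$ is a single column, and each other outer class has one row and one column.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that at most one class has size $1$. Then $K\ge2\nu-5$, so $\nu\le2k-1+\varepsilon$. By \eqref{equ:crude}, $n$ is odd, $\nu=2k$ and equality holds. So, up to symmetry, $\Theta$ consists of the central arc, $k-1$ $u$-arcs and $k$ $v$-arcs, and removing any two arcs of different types leaves a tree. It follows that $\Theta$ is a union of three internally disjoint paths, one of each type, between the tail $p$ and the head $q$ of the central arc.

Let $\alpha$ and $\beta$ be the signed numbers of arcs of the $u$-path and the $v$-path, traversed from $q$ to $p$. The determinant of the basis is $\pm(\alpha\beta+\alpha+\beta)$. It reaches $m$ in absolute value only if $\alpha=k-1$ and $\beta=k$. So both paths are directed from $q$ to $p$, and every class has a row and a column. As $K\le K_0$, each of the $2k-2$ outer classes has exactly one of each. The two cycles give $ku+v=0$ and $u+(k+1)v=0$, and the total is $u+v$. This is (i).

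Now suppose that two classes have size $1$. They are a single row $\sigma$ and a single column $\sigma'$, and all other classes have surplus $0$. Since $K\ge2\nu-6$, we have $\nu\le\nu_0:=2k+\varepsilon$. Note that
\begin{equation}\label{equ:m}
m=\lfloor\nu_0^2/4\rfloor-3+2\varepsilon>(\nu_0-1)^2/4+2.
\end{equation}
Some arc $h$ from $\sigma$ to $\sigma'$ carries flow. Otherwise $x$ consists of paths of length two, and its support meets at most four classes, because at most two arcs leave $\sigma$. The arc $h$ is not central, since it would then be the whole support. By symmetry, $h$ is a $u$-arc $(i,i)$. The total is then $\tau=v$.

Subtract $1$ from the flow on $h$, reverse $h$, and give it the type $(-1,0)$. We obtain a nonnegative circulation of total type $(0,1)$. The cone of nonnegative circulations has dimension at most two, so this is a positive combination of at most two directed cycles. A single cycle would have type $(0,j)$, giving $jv=0$ and $m\le\nu$, which is false. So there are two, with independent types, and their first coordinates have opposite signs. Thus we have a cycle $C_1$ of type $(-1,j)$, consisting of $h$ and $v$-arcs, and a cycle $C_2$ of type $(\alpha,\beta)$ with $\alpha\ge1$. From $u=jv$ and $\alpha u+\beta v=0$ we get
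\[ m\le\alpha j+\beta. \]

Let $\nu_2$ be the number of $v$-arcs of $\Theta$ and $\nu_1=\nu-\nu_2$. Then $\alpha\le\nu_1-1$, $j\le\nu_2$ and $\beta\le\nu_2+1$. If either of the first two inequalities is strict, then $\alpha j+\beta\le(\nu-1)^2/4+2$, contrary to \eqref{equ:m}. So $C_1$ contains all $v$-arcs, while $C_2$ avoids $h$ and contains every other arc that is not a $v$-arc. In particular, $C_2$ avoids $\sigma$ and $\sigma'$.

Let $\rho$ be the number of $v$-arcs not on $C_2$. These include the arc $(i',i)$ entering $\sigma'$ and the arc $(i,i')$ leaving $\sigma$, so $\rho\ge2$. Since $\beta\le\nu_2-\rho+\varepsilon$,
\[ m\le\nu_1\nu_2-\rho+\varepsilon. \]
By \eqref{equ:m}, $\nu=\nu_0$, $\rho\le3-\varepsilon$ and $\nu_1,\nu_2\ge4$. Hence $K=K_0$, and each outer class other than $\sigma,\sigma'$ has one row and one column. Moreover $C_1$ and $C_2$ share an arc, so they meet in a directed path from a class $q$ to a class $p\ne q$.

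If $p$ immediately precedes $\sigma'$ on $C_1$, then $p$ is the main class. Indeed, otherwise its only row is $i'$, and $C_2$ leaves $p$ by the arc $(i',i')$. This arc ends at the class of column $i'$, which follows $\sigma$ on $C_1$. So $C_2$ has only one arc outside $C_1$, contrary to $\nu_1\ge4$. By transposition, if $q$ immediately follows $\sigma$, then $q$ is the main class.

As $p\ne q$, this rules out $\rho=2$. So $\rho=3$, $n$ is even and $\nu_1=\nu_2=k$. After transposing if necessary, $p$ precedes $\sigma'$ and is the main class. Reading the labels along $C_1$ and $C_2$ gives (ii).
\end{proof}

\subsection{The lightest labelings}

\begin{lem}\label{lem:best}
Admissible labelings of total $\tau$ with $K=K_0$ exist. Those of least weight $w_0$ all have the same multiset of values, and one of them is full.
\end{lem}

\begin{proof}
In Lemma \ref{lem:structure}, $\tau$ determines $u$ and $v$, because $k-1$ is prime to $k^2+k-1$. In both lists of labels, two labels differ by $u$ or by $v$ only for the pairs joined by an arc of $\Theta$ of that type. Each such pair contains an outer class, so it carries at most one arc of that type. Hence $\Gamma=\Theta$, and exactly $2k$ diagonal cells have value zero.

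The weight is therefore $N+|\Delta|-2k-\mu$, where $\mu$ is the number of mixed diagonal cells, and only $\mu$ can vary. Each outer line has two diagonal cells, except that a middle row or column has one. Let $\omega$ be the number of outer middle lines and $\delta$ the degree of the main class in $\Theta$. Then
\[ \mu\le2K_0-\omega-(2k-\delta), \]
with equality exactly when
\begin{equation}\label{equ:generic}
\text{every diagonal cell that is not an arc has a line in the main class.}
\end{equation}
For even $n$ the bound is a fixed number. For odd $n$ it is largest exactly when the main class is $p$ or $q$, and by transposition we may take it to be $p$. With this choice, \eqref{equ:generic} determines how many diagonal cells of each type go from each class to each class. So it determines the multiset of values.

We now realize \eqref{equ:generic}. The noncentral diagonal cells fall into $\lfloor n/2\rfloor$ quadruples $\{i,i'\}\times\{i,i'\}$. For even $n$, place the three arcs at $\sigma$ and $\sigma'$ in one quadruple, and the two arcs entering $q$ in one column of another. For odd $n$, place the central arc at the center, and the two arcs leaving $q$ in one row of a quadruple. Give every other arc a quadruple of its own. Assign the row of each arc to its tail and the column to its head, with $h$ in its original direction, and put all remaining rows and columns in the main class. This gives a labeling as in Lemma \ref{lem:structure} satisfying \eqref{equ:generic}.

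We check that it is full. A real labeling vanishing on its null set has $a_i$ and $b_j$ constant on each class. The two cycles of $\Theta$ have independent types, so $u=v=0$, and then all the constants agree. Thus the null set spans.

Next, \eqref{equ:flow} has a positive solution. For odd $n$, take $k/m$ on the $u$-path, $(k-1)/m$ on the $v$-path and $(2k-1)/m$ on the central arc. For even $n$, take $1/m$ on the $u$-arcs of $C_2$, $k/m$ on the shared path, $(k-1)/m$ on the other three $v$-arcs, and $1-(k-1)/m$ on $h$. In each class with one row and one column, a positive entry in their common cell completes both line sums.

It remains to fill the square block of the main class, of order $n-K_0/2$, with positive entries off the diagonals and with prescribed margins in $[1/2,1]$ of equal totals. Put a small positive amount in every allowed cell. By the max-flow min-cut theorem, the rest can be filled provided that, for each nonempty rectangle of forbidden cells, the margins of its rows and columns add up to at most the total. Such a rectangle has at most two rows and two columns, so this holds.
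\end{proof}

\begin{lem}\label{lem:heavy}
If $K>K_0$, then $w(\lambda)>w_0$.
\end{lem}

\begin{proof}
We have $w_0\le K_0n-K_0^2/4+2n$. If $K>n$, then $w(\lambda)\ge n^2/2-2n>w_0$. So let $K=K_0+\kappa\le n$ with $\kappa\ge1$. By \eqref{equ:crude}, $\nu\ge2k-1$. Hence there are at least $2k-3$ outer classes, and at most two of them have size $1$. So each has size at most $K-4k+10\le\kappa+6$, and
\[ N\ge Kn-K^2/4-(\kappa+6)K/4. \]
By \eqref{equ:w},
\begin{align*}
w(\lambda)-w_0&\ge\kappa(n-3K/4)-6K-(2n-|\Delta|)\\
&\ge\kappa(n/4-6)-6K_0-(2n-|\Delta|).
\end{align*}
Here $6K_0\le n/4-24$. If $u$ and $v$ are nonzero, then $|\Delta|\ge2n-2$ and we are done. Suppose, say, that $v=0$. Some cycle of $\Theta$ gives $ru=0$ with $1\le r\le\nu$, and all labels are multiples of $u$. So $m\le\nu\le K+2$. Then $\kappa\ge k^2-4k-1\ge59$, and the bound is again positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
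By Lemmas \ref{lem:structure}--\ref{lem:heavy} and Corollary \ref{cor:crit}, $f_{1/m}\ne0$, so $m$ divides $\pi_n$. Cilleruelo \cite{Cil} proved that $\log\operatorname{lcm}(g(1),\dots,g(r))\sim r\log r$ for every irreducible quadratic polynomial $g$ with integer coefficients. Apply this to $k^2-3$ and $k^2+k-1$ with $r=\lfloor n/100\rfloor$.
\end{proof}

\section{Symmetric and pandiagonal squares}\label{sec:pan}

\begin{proof}[Proof of Theorem \ref{thm:conj} for $S_n$]
The cells are the pairs $i\le j$, and each noncentral cell of the antidiagonal occurs in its equation with coefficient $2$. If $n$ is even, then $S_n(t)=0$ for all odd $t$, while $S_n(n)>0$.

Let $n\ge5$ be odd. The label $1/2$ on the antidiagonal gives a labeling of total $1/2$ whose only nonzero value is at the center. Put $0$ at the center, $1/(n-1)$ on the rest of the middle row, middle column and diagonals, and $(n-4)/((n-1)(n-3))$ elsewhere. This is a point of $Q$ whose support is the null set. The null set spans, because the central entry is not constant on $Q$. So the labeling is full. A labeling of weight $0$ is full with $\theta=1$, and one of weight $1$ has $\operatorname{Re}\theta=1/2$. Hence Corollary \ref{cor:crit} gives $f_{1/2}\ne0$.
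\end{proof}

For pandiagonal squares we identify the cell $(i,j)$ with $(i,-j,j-i)$. The cells become the triples $(x,y,z)\in\Z_n^3$ with sum $0$, and a line is given by fixing one coordinate. Summing $x+y+z$ against the entries of a square gives $3tn(n-1)/2\equiv0\pmod n$. So for even $n$ we have $P_n(t)=0$ for all odd $t$, and $P_n$ is not a polynomial.

From now on $n$ is odd. The cells $(x,x,-2x)$ form a square with line sum $1$, so a labeling is determined by its values $a(x)+b(y)+c(z)$. These do not change if we add one homomorphism from $\Z_n$ to each of $a,b,c$, or add three constants with sum zero. Note that
\begin{equation}\label{equ:diff}
a(x+r)-a(x)=b(y+r)-b(y)
\end{equation}
whenever the cells with first coordinates $(x+r,y)$ and $(x,y+r)$ both have value zero.

\begin{lem}\label{lem:pantri}
Let $n\ge9$. A triangle is the only nonzero labeling that vanishes on its null set. Moreover, some triangle is full.
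\end{lem}

\begin{proof}
Let a labeling, possibly real, vanish on the null set of the triangle with lines $x_0,y_0,z_0$. Fix $r\ne0$. Equation \eqref{equ:diff} holds for $x\notin\{x_0,x_0-r\}$ and $y\notin\{y_0,y_0-r\}$, unless $x+y+r=-z_0$. These pairs form a connected bipartite graph, so both sides equal a constant $\phi(r)$. The same holds for $c$, and $\phi$ is additive. After subtracting $\phi$ and constants, the labeling is supported on the three lines. The corners show that it is zero or the triangle, and that it is zero in the real case. This proves the first assertion, and that the null set spans.

Translate so that the cells have sum $1$, and take $x_0=y_0=z_0=0$. Put $1/2$ at the corners $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$. At a cell with no zero coordinate and with $j$ coordinates equal to $1$, put $(2-j)/(2n-6)$. All line sums are $1$, and the only cells of the null set with entry $0$ are the three permutations of $(1,1,-1)$. Now take the six cells obtained by adding a permutation of $(0,2,3)$ to $(1,-1,-4)$, each with the sign of the permutation. This array has line sums $0$, equals $1$ at $(1,1,-1)$, and is otherwise supported on positive entries. Adding a small multiple of it and of its cyclic shifts gives the required point.
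\end{proof}

The proof of the next lemma is the majority argument of linearity testing, with Coppersmith's constant $2/9$; see \cite{BCLR}.

\begin{lem}\label{lem:blr}
For odd $n\ge11$, a labeling of weight $w\le3n-6$ can be represented with at most three nonzero labels.
\end{lem}

\begin{proof}
Fix $r$. Equation \eqref{equ:diff} holds for at least $n^2-2w>n^2/2$ pairs $(x,y)$. So its two sides have majority values, taken $(n+\alpha)/2$ and $(n+\beta)/2$ times, with $\alpha,\beta$ positive and odd. If these values differed, there would be at most $(n^2-\alpha\beta)/2$ such pairs. So they have a common value $\phi(r)$, and there are at most $(n^2+\alpha\beta)/2$ pairs. Hence
\[ \alpha\beta\ge n^2-12n+24. \]
This implies $\alpha+\beta>2n/3$ and $\alpha,\beta>n/9$. Indeed, for $n\ge13$ the right side exceeds $n^2/9$, and for $n=11$ it is $13$ and $\alpha+\beta$ is even.

Thus fewer than a third of the $2n$ differences of $a$ and $b$ with step $r$ differ from $\phi(r)$. Applying this to $r$, $r'$ and $r+r'$ shows that $\phi$ is additive. The pair $a,c$ gives the same $\phi$, and we subtract it. Now two independent uniform arguments give the same value of $a$ with probability above $5/9$. So $a$ is constant outside a set of size $k_1<n/3$. Define $k_2,k_3$ likewise for $b,c$.

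At least $(n-k_1)(n-k_2-k_3)$ cells avoid all exceptional lines. This number exceeds $2n^2/9$, and is at least $40$ for $n=11$, so it exceeds $3n-6$. Hence the three constants have sum zero, and we may take them to be zero. With $K=k_1+k_2+k_3<n$ we get
\[ w\ge Kn-2(k_1k_2+k_1k_3+k_2k_3)\ge Kn-2K^2/3, \]
which exceeds $3n-6$ for $4\le K\le n$.
\end{proof}

Theorem \ref{thm:first}/(ii) now follows from Lemmas \ref{lem:odd}, \ref{lem:pantri} and \ref{lem:blr}, Theorem \ref{thm:formula} and Corollary \ref{cor:crit}. To finish the proof of Theorem \ref{thm:conj}, it remains to treat $P_9$, $P_7$ and $P_5$.

\subsection*{Order nine}

\begin{lem}\label{lem:nine}
For $n=9$, a nonzero admissible labeling with labels in $\{0,1/2\}$ and weight at most $21$ is a triangle.
\end{lem}

\begin{proof}
Let $X_1,X_2,X_3\subseteq\Z_9$ be the supports of $a,b,c$. We may complement any two of them, and permute them, so we assume that their sizes satisfy $k_1\ge k_2\ge k_3$ and $k_1+k_2\le9$. If $k_3=0$, the real labeling with $1$ on $X_1$ and $-1$ on $X_2$ shows that the null set does not span. Let $T$ be the number of cells in $X_1\times X_2\times X_3$. The weight is
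\[ 9(k_1+k_2+k_3)-2(k_1k_2+k_1k_3+k_2k_3)+4T. \]
Apart from triangles, this leaves the following cases:
\[
\begin{array}{c|cccccc}
(k_1,k_2,k_3)&(4,4,3)&(5,3,3)&(6,3,3)&(5,4,3)&(4,4,4)&(5,4,4)\\\hline
T\text{ at most}&0&0&0&1&2&4
\end{array}
\]
In each case $k_1k_2k_3-9T\ge44$. Put $F_j(X)=|\sum_{x\in X}\ee(jx/9)|$. Fourier inversion gives
\begin{equation}\label{equ:fourier}
\sum_{j=1}^4F_j(X_1)F_j(X_2)F_j(X_3)\ge22.
\end{equation}
Translation and complementation preserve $F_1,\dots,F_4$. Multiplication by a unit fixes $F_3$ and permutes $F_1,F_2,F_4$ cyclically. Up to these operations there are seven sets of size $3$ to $6$. We list them with values rounded to two decimals.
\[
\begin{array}{l|cccc|c}
X&F_1^2&F_2^2&F_4^2&F_3^2&\sum_jF_j^3\\\hline
\{0,1,2,3\}&8.29&0.28&0.43&1&25.30\\
\{0,1,2,4\}&4.88&1.47&2.65&1&17.88\\
\{0,1,3,4\}&3.53&2.35&0.12&4&18.28\\
\{0,1,3,6\}&1&1&1&7&21.52\\
\{0,1,2\}&6.41&1.82&0.77&0&19.36\\
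\{0,1,3\}&3.88&0.47&1.65&3&15.28\\
\{0,3,6\}&0&0&0&9&27
\end{array}
\]
By \eqref{equ:fourier} and H\"older's inequality, some $X_i$ is of the first or the last kind.

Suppose one is of the last kind. Since $3\cdot7<22$, so is another. After permuting, complementing in pairs and translating, $X_2=X_3=\{0,3,6\}$. For $i=1,2$ let $B_i$ be the set of nine cells with $x\equiv y\equiv z\equiv i\pmod3$. In a row with $x\equiv i$, the cells of nonzero value are either its three cells in $B_i$ or its other six cells. The second alternative occurs for at most one row. The real labeling that gives each line the residue of its coordinate in $\{0,1,-1\}$ has total $0$, and has value $3$ on $B_1$, $-3$ on $B_2$ and $0$ elsewhere. If the second alternative does not occur, this shows that the null set does not span. If it occurs, a point of $Q$ supported in the null set has mass $1$ on one $B_i$ and mass $0$ on the other, which contradicts the total being $0$.

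So we may assume that one of the sets, say $X$, is an interval of size $4$ or $5$. For a set $Y$ of size $3$ to $6$, the table shows that $\sum_jF_j(X)F_j(Y)^2$ is less than $26$, and is less than $18$ unless $Y$ is an interval. As $18\cdot26<22^2$, the Cauchy--Schwarz inequality shows that all three sets are intervals.

Translate so that $X_i=\{0,\dots,k_i-1\}$ and the cells have sum $r$ modulo $9$. The integer sums on this box run from $0$ to $k_1+k_2+k_3-3$, with symmetric unimodal multiplicities $1,3,6,\dots$. So the bounds on $T$ leave only $(4,4,4)$ with $r=0$ and $(5,4,4)$ with $r\in\{0,1\}$. Represent coordinates in $\{0,\dots,8\}$. A cell on exactly two of the lines with label $1/2$ has integer sum between $4$ and $15$, hence $9+r$. A cell on none has sum between $12$ and $24$, hence $18+r$. Give the line with coordinate $i$ the real label $i-6-r/3$, increased by $9/2$ if its label was $1/2$. This real labeling vanishes exactly on the null set, which therefore does not span.
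\end{proof}

Let $\lambda$ be admissible of total $1/2$ and weight at most $21$. Some multiple $\lambda'$ of $\lambda$ has order $2$, and it is admissible because $Z(\lambda')\supseteq Z(\lambda)$. By \eqref{equ:diff}, the assignments of labels with all values zero are those given by a homomorphism and three constants with sum zero. They form a $2$-divisible group, so $\lambda'$ can be represented with labels in $\{0,1/2\}$. By Lemma \ref{lem:nine} it is a triangle. Hence $Z(\lambda)=Z(\lambda')$, and $\lambda=\lambda'$ by Lemma \ref{lem:pantri}. Corollary \ref{cor:crit} shows that $P_9$ is not a polynomial.

\subsection*{Orders five and seven}
By \cite[Theorem 2]{BCCG}, $P_n$ has degree $n^2-3n+2$, satisfies $P_n(-n-t)=P_n(t)$, and vanishes at $-1,\dots,1-n$. Modulo $3$, it equals the number of squares fixed by any $3$-group of symmetries. Let $U$ be the shift $t\mapsto t+1$.

If $P_5$ is a polynomial, it is annihilated by $(1-U)^{13}$, which is congruent to $(1-U)(1-U^3)(1-U^9)$ modulo $3$. Evaluating at $t=-8$ gives
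\begin{equation}\label{equ:five}
P_5(0)+P_5(1)-P_5(3)-P_5(4)+P_5(5)\equiv0\pmod3.
\end{equation}
Consider a square fixed by the cyclic shift of the coordinates. Let $\alpha$ be the sum of its entries at $(0,1,4)$ and $(0,4,1)$, and $\beta$ the sum at $(0,2,3)$ and $(0,3,2)$. The line sums force the entry $t-\alpha-\beta$ at $(0,0,0)$, the entry $(t-2\alpha+\beta)/3$ at $\pm(1,1,3)$, and the entry $(t+\alpha-2\beta)/3$ at $\pm(2,2,1)$. So the number of fixed squares is $\sum(\alpha+1)(\beta+1)$, over the pairs for which these entries are nonnegative integers. For $t=0,\dots,5$ it equals $1,0,4,13,10,29$. This contradicts \eqref{equ:five}.

If $P_7$ is a polynomial, it is annihilated by $(1-U)^{31}$, which is congruent to $(1-U)(1-U^3)(1-U^{27})$. Evaluating at $t=-18$ gives
\begin{multline}\label{equ:seven}
P_7(7)-P_7(8)-P_7(10)+P_7(11)\\\equiv P_7(9)-P_7(10)-P_7(12)+P_7(13)\pmod3.
\end{multline}
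Use the group generated by the cyclic shift and multiplication by $2$. It has nine orbits of cells. Let $\alpha$ be the sum of the entries at $(0,1,6)$ and $(0,6,1)$, $\beta$ the sum at $(1,2,4)$ and $(1,4,2)$, and $\beta'$ the sum at their negatives. Let $y,y'$ be the entries at $\pm(1,1,5)$. The entry at $(0,0,0)$ is $t-3\alpha$, and the other conditions are $\alpha+\beta+2y+y'=\alpha+\beta'+y+2y'=t$. Hence
\[
P_7(t)\equiv\sum_{0\le\alpha\le t/3}(\alpha+1)G(t-\alpha),\qquad
G(r)=\sum_{y,y'\ge0}(r+1-2y-y')_+(r+1-y-2y')_+,
\]
where $x_+=\max(x,0)$. For $r=5,\dots,13$ the values of $G$ are
\[ 105,\ 176,\ 275,\ 414,\ 596,\ 836,\ 1138,\ 1519,\ 1984. \]
So $P_7(7),\dots,P_7(13)$ are congruent to $0,1,1,2,2,2,0$. This contradicts \eqref{equ:seven} and completes the proof of Theorem \ref{thm:conj}.

\section{Semi-magic hypercubes}\label{sec:cubes}

In this section $n\ge15$. The cells with coordinate sum divisible by $n$ form an array with line sum $1$, so a labeling is determined by its values.

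A labeling with $k$ nonzero labels has weight at least
\begin{equation}\label{equ:mantel}
kn-k^2/2.
\end{equation}
To see this, join the $r$ labeled lines through each cell with $r\ge2$ by a star, which has $r-1\ge r/2$ edges. Three axis-parallel lines that meet pairwise are concurrent, so the resulting graph has no triangle. By Mantel's theorem it has at most $k^2/4$ edges. So at least $kn-k^2/2$ cells lie on exactly one labeled line.

\begin{lem}\label{lem:decode}
In any dimension $d\ge1$, a labeling or real labeling of weight $w\le7n-14$ has the same values as one with at most eight nonzero labels.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Let $g_1,\dots,g_n$ be the arrays of values on the slices in the last direction, and write $|g|$ for the size of the support of $g$. We may assume that $|g_n|$ is least, so $|g_n|\le6$. Using $|g_n|$ lines in the last direction, we reduce the slices to $g_i-g_n$. Each of these is the array of values of a labeling in dimension $d-1$, and $|g_i-g_n|\le w$. By induction it needs $k_i\le8$ lines, and $|g_i-g_n|\ge k_i(n-4)$ by \eqref{equ:mantel}. Since
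\[ \sum_{i<n}|g_i-g_n|\le w+(n-2)|g_n|\le13(n-2), \]
we have used $k\le6+13(n-2)/(n-4)<22$ lines in all. For $9\le k\le21$ and $n\ge15$, the bound \eqref{equ:mantel} exceeds $7n-14$. Hence $k\le8$.
\end{proof}

\begin{lem}\label{lem:hept}
Every heptagon has weight $7n-14$. Every other admissible labeling with nonzero total has larger weight.
\end{lem}

\begin{proof}
In a closed polygon formed by distinct axis-parallel lines, consecutive directions differ, and each direction that occurs is used at least twice. So there is no such polygon of length $3$ or $5$. It follows that two nonconsecutive lines of an odd cycle of length $7$ do not meet, which gives the weight of a heptagon.

Let $\lambda$ be admissible with nonzero total and weight at most $7n-14$. By Lemma \ref{lem:decode} it has at most eight labeled lines, and by Lemma \ref{lem:odd} seven of them form an odd cycle. An eighth line would meet these in at most seven cells, giving weight at least $8n-28>7n-14$. So $\lambda$ is a heptagon.
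\end{proof}

\begin{lem}\label{lem:heptfull}
For $d\ge3$, some heptagon is full.
\end{lem}

\begin{proof}
First let $d=3$, with coordinates in $\{0,\dots,n-1\}$, and put $I=\{0,1,2\}$. Take the heptagon with corners
\[ 000,\quad100,\quad110,\quad210,\quad211,\quad011,\quad001. \]
No line contains two nonconsecutive corners. In $I^3$, put $1/2$ at the corners, $0$ on the rest of the seven lines, and a small positive number elsewhere. The seven lines have sum $1$, and every other line of $I^3$ has sum less than $1$.

We fill the cells with one, two and three coordinates outside $I$, in this order. Given such a cell, let one of these coordinates run through $I$, let $r$ be the sum of the three entries obtained, and assign $(1-r)/(n-3)$. The result does not depend on the chosen coordinate, since these operations in different directions commute. All line sums are now $1$. Every new entry is at most $1/(n-3)$, so $r<1$ in the second and third stages. Hence the zero entries are exactly the cells of the seven lines other than the corners.

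To pass from dimension $d$ to $d+1$, use the array $x$ as one slice and $(1-x)/(n-1)$ as each other slice. All entries are at most $1/2$, so no new zeros appear.

Finally, suppose a real labeling vanishes on the null set. By Lemma \ref{lem:decode} we may assume it has at most eight labeled lines. Each of them contains at least $n-7\ge8$ cells of nonzero value, so it is one of our seven lines. The corners force all labels to vanish. Thus the null set spans.
\end{proof}

Theorem \ref{thm:first}/(iii) follows from Lemmas \ref{lem:hept} and \ref{lem:heptfull}, Theorem \ref{thm:formula} and Corollary \ref{cor:crit}.

\end{document}
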